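# THE OPTIMAL BOGOMOLOV BOUND FOR CURVES OF GENUS 2 OVER FUNCTION FIELDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the constant 2/135 in Moriwaki's effective Bogomolov bound for curves of genus 2 can be replaced by 7/450, and by no larger number.

## 1. Introduction

Fix an algebraically closed field $k$. Let $f:X\to Y$ be a semistable fibration from a smooth projective surface to a smooth projective curve over $k$, whose generic fiber $C$ is smooth of genus 2 over $K=k(Y)$. For $x\in C(\overline K)$ put $j(x)=2x-\omega_C$. For $P\in\operatorname{Jac}(C)(\overline K)$ put
$$r_C(P)=\sup\left\{r\ge0\ \middle|\ \|j(x)-P\|\le r\text{ for only finitely many }x\in C(\overline K)\right\},$$
where $\|\ \|$ is the Néron–Tate semi-norm, normalized as in [11]. Let $\delta_0$ and $\delta_1$ be the numbers of non-separating and separating nodes in the fibers of $f$, and let $\delta=\delta_0+\delta_1$.

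Moriwaki [11] proved that a non-isotrivial $f$ has $\delta>0$ and satisfies
$$\inf_P r_C(P)\ge\sqrt{\frac2{135}\,\delta}.$$
Effective bounds in higher genus were later found by Yamaki [13], Zhang [17], Faber [5], Cinkir [3] and Looper–Silverman–Wilms [10]. Yamaki [14] proved the qualitative conjecture for all curves in every characteristic. In genus 2, the lower bound for $r_C(P)^2$ given by [3, 5, 17] is $\frac2{135}\delta_0+\frac25\delta_1$, so the constant $2/135$ is unchanged there. The following two theorems determine its optimal value.

**Theorem 1.1.** *If $f$ is non-isotrivial, then for every $P\in\operatorname{Jac}(C)(\overline K)$,*
$$r_C(P)\ge\sqrt{\frac7{450}\delta_0+\frac{11}{25}\delta_1+\frac49\|P\|^2}.$$
*In particular,*
$$\inf_P r_C(P)\ge\sqrt{\frac7{450}\,\delta}.$$

**Theorem 1.2.** *Suppose $\operatorname{char}(k)=0$. For every $\varepsilon>0$ there is a non-isotrivial semistable fibration of genus 2 over $k$ with*
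$$r_C(0)\le\sqrt{\left(\frac7{450}+\varepsilon\right)\delta}.$$

Moriwaki's bound comes from Zhang's inequality $r_C(P)^2\ge\omega_a^2$ for the admissible dualizing sheaf [16]. The singular fibers in Theorem 1.2 all have type VII$(a,a,a)$ in the notation of [11], so that $\omega_a^2=\frac2{135}\delta$ exactly. Hence no estimate of $\omega_a^2$ can give Theorem 1.1.

Most of the paper is devoted to Theorem 1.2. We do not decide whether $7/450$ is attained by a single fibration, or whether it remains optimal in a fixed positive characteristic.

## 2. Notations and ideas

Write $\omega=\omega_{X/Y}$, $\lambda=\deg f_*\omega$ and $t_+=\max(t,0)$. The class of a fiber is denoted by $F$. By [11, §2 and Table 2], in every characteristic,
$$\omega^2=\frac{\delta_0+7\delta_1}5,\qquad\lambda=\frac{\delta_0+2\delta_1}{10}.\tag{2.1}$$

For a function $h$ on the $\overline K$-points of a curve, let $\operatorname{ess}(h)$ be the supremum of the $t$ for which $\{h\le t\}$ is finite. For a $\mathbb Q$-divisor $D$ on $X$, put $h_D(x)=(D\cdot\overline x)/[K(x):K]$.

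Let $G_y$ be the dual graph of a singular fiber, each node having length 1, and let $G=\coprod G_y$. For a function $\psi$ on $G$, we define $\psi(x)$ by averaging $\psi$ over the reductions in $G_y$ of the conjugates of $x$, and summing over $y$. Under a finite base change, we multiply lengths and values of $\psi$ by the ramification index. All the global quantities are then multiplied by the degree, so we may make base changes freely.

We use the following form of Zhang's inequality (cf. [16, §5]).

**Lemma 2.2.** *Let $D$ be a $\mathbb Q$-divisor with $d=D\cdot F>0$. Let $\psi$ be continuous and piecewise $C^1$ on $G$, and zero at every vertex whose component has non-zero intersection with $D$. Then*
$$\operatorname{ess}(h_D-\psi)\ge\frac1{2d}\left(D^2-\int_G(\psi')^2\right).$$

*Proof.* By approximation and base change, we may assume that $\psi$ is linear between vertices and rational at vertices. The vertical divisor $V$ with multiplicities $\psi$ satisfies $h_V=\psi$, $D\cdot V=0$ and $V^2=-\int(\psi')^2$. If a rational number $t$ is less than the asserted bound, then $D-V-tF$ has positive square and positive degree on fibers. By Riemann–Roch, a multiple of it is effective. Thus $h_D-\psi\ge t$ outside a finite set. □

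From now on, an *edge* $e$ of $G_y$ means the segment corresponding to a node of the stable model. Let $\ell_e$ be its length and $s\in[0,\ell_e]$ its coordinate. The canonical divisor of $G_y$ is $p_y+q_y$, where $p_y,q_y$ are the vertices of the stable components; they coincide if the stable fiber is irreducible. Let $r(\ ,\ )$ be the resistance, and put $r_y=r(p_y,q_y)$. Set $\theta_e=1$ for a loop and $\theta_e=1-r_y/\ell_e$ otherwise. On $e$, define
$$\phi=r_y+4\theta_e\frac{s(\ell_e-s)}{\ell_e},\qquad
\sigma=\begin{cases}\min(s,\ell_e-s)&\text{if $e$ is non-separating},\\0&\text{if $e$ is separating}.\end{cases}$$

**Lemma 2.3.** *For all $x\in C(\overline K)$,*
$$\|j(x)\|^2=8h_\omega(x)-\omega^2-\phi(x).$$
*If $x$ is not a Weierstrass point, then*
$$3h_\omega(x)-\lambda-\delta_1-\sigma(x)\ge0.$$

*Proof.* We may assume that $x$ is a section. Choose a vertical $V$ such that $2x-\omega+V$ is orthogonal to all vertical divisors. By adjunction,
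$$\|j(x)\|^2=-(2x-\omega+V)^2=8h_\omega(x)-\omega^2+V^2.$$
The contribution of $y$ to $-V^2$ is the energy of $2x-p_y-q_y$, namely $2r(x,p_y)+2r(x,q_y)-r_y$. On $e$, this function has second derivative $-8\theta_e/\ell_e$ and takes the value $r_y$ at both ends. So it equals $\phi$.

For the inequality, consider the Wronskian, a section of $\omega^3\otimes f^*(\det f_*\omega)^{-1}$ on the stable model. The canonical map of $C$ is separable, so on $C$ this section vanishes only at Weierstrass points. At a node $\xi_1\xi_2=t^{\ell_e}$, write a basis of $f_*\omega$ as $\eta_i=f_i\,d\xi_1/\xi_1$. The Wronskian is
$$f_1\partial f_2-f_2\partial f_1,\qquad\partial=\xi_1\partial_{\xi_1}-\xi_2\partial_{\xi_2}.$$
It belongs to $(\xi_1,\xi_2)$, so its order along $x$ is at least $\min(s,\ell_e-s)$.

Suppose now that $G_y$ has a separating edge of length $a$. Let $V_1$ be the vertical divisor on $X$ with multiplicity $s$ on this edge, $0$ on the first side and $a$ on the second. The bundle $\omega(-V_1)$ is trivial on the first side and on the connecting chain. It is $\mathcal O(2q)$ on the second side, where $q$ is the attaching point. Hence $h^0=2$ on the fiber, and all sections lift.

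Choose a lift $\eta_1$ which is non-zero on the first side, and choose $\eta_2$ symmetrically. These form a basis of $f_*\omega$ at $y$. On either side, one of them is divisible by $t^a$. At the separating node, $f_i\in(\xi_i)$, so the Wronskian belongs to $(t^a)$. Its order along $x$ at $y$ is therefore at least $a+\sigma$. Summing over $y$ proves the inequality. □

To prove Theorem 1.1, we subtract a multiple of the second expression in Lemma 2.3 from the first, and only then apply Lemma 2.2 (§3). Improving a height bound by an auxiliary section is a classical device; see Zagier [15], and [2] for its duality theory. For the behavior of the Wronskian at singular fibers, see also de Jong [9].

To prove Theorem 1.2, we must find fibrations for which no further auxiliary section helps. Their bases map to the Clebsch cubic surface, regarded as a family of six-point configurations (§4). We prove an inequality for all multisections defined over this surface (§5). Flenner's restriction theorem then turns the inequality into the existence of small points over a general curve (§6). The last step uses the familiar relation between slopes and the essential minimum (cf. [1]).

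## 3. Calculation of the lower bound

We may assume that $P$ is $K$-rational. Extend it to a $\mathbb Q$-divisor $M$ orthogonal to all vertical divisors. After adding a multiple of $F$, we have $M\cdot\omega=0$. Then
$$M^2=-\|P\|^2,\qquad\|j(x)-P\|^2=\|j(x)\|^2+4h_M(x)+\|P\|^2.$$

Let $\psi$ be the function which vanishes at $p_y$ and $q_y$, is symmetric on every edge, and satisfies
$$\psi'(s)=4\left(\theta_e\left(1-\frac{2s}{\ell_e}\right)-\frac1{15}\right)_+\qquad(0\le s\le\ell_e/2).$$
Then $\phi-\frac4{15}\sigma\le r_y+\psi$ on $G_y$. Put $D=\frac{36}5\omega+4M$. Subtracting $4/15$ times the inequality of Lemma 2.3, we get, outside the Weierstrass points,
$$\|j(x)-P\|^2\ge h_D(x)-\psi(x)+\|P\|^2-\omega^2+\frac4{15}(\lambda+\delta_1)-\sum_yr_y.$$
By Lemma 2.2,
$$\operatorname{ess}(h_D-\psi)\ge\frac95\omega^2-\frac59\|P\|^2-\sum_e\ell_eI(\theta_e),\qquad
I(\theta)=\frac5{27}\,\frac{(\theta-\frac1{15})_+^3}{\theta},$$
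where $I(0)=0$. In view of (2.1), it follows that
$$\operatorname{ess}\|j-P\|^2\ge\frac49\|P\|^2+\sum_yc_y,\qquad
c_y=\frac{14}{75}\delta_{0,y}+\frac{36}{25}\delta_{1,y}-r_y-\sum_{e\subset G_y}\ell_eI(\theta_e).$$
Here a subscript $y$ on $\delta_0$, $\delta_1$ or $\delta$ denotes the contribution of the fiber over $y$. We estimate $c_y$ for the types listed in [11, Table 1].

**Types II–VI.** Every edge is a loop or is separating, and $r_y=\delta_{1,y}$. Since $I(1)<1/6$,
$$c_y\ge\frac1{50}\delta_{0,y}+\frac{11}{25}\delta_{1,y}.$$

**Type VII.** Three edges join $p_y$ to $q_y$, and $\sum_e r_y/\ell_e=1$. Put $\tau=\delta_y/9-r_y$. Then
$$\sum_e\ell_e\left(\theta_e-\tfrac23\right)=3\tau,\qquad\sum_e\ell_e\left(\theta_e-\tfrac23\right)^2=\tau.$$
In particular, $\tau\ge0$. Since $I''\le10/27$, Taylor's formula gives
$$I(\theta)\le\frac3{50}+\frac{21}{100}\left(\theta-\frac23\right)+\frac5{27}\left(\theta-\frac23\right)^2.$$
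Therefore
$$c_y\ge\left(\frac{14}{75}-\frac19-\frac3{50}\right)\delta_y+\left(1-\frac{63}{100}-\frac5{27}\right)\tau\ge\frac7{450}\delta_y.$$
This proves Theorem 1.1. □

## 4. Six points and the Clebsch surface

In the rest of the paper, $\operatorname{char}(k)=0$.

We recall some classical facts ([4, Chapter I], [8, §2]). The Joubert invariants $J_0,\dots,J_5$ identify the GIT quotient of six ordered points $a_1,\dots,a_6\in\mathbb P^1$ with the Segre cubic $\sum J_i=\sum J_i^3=0$. The symmetric group permutes the $J_i$, up to a common sign, through its outer automorphism. The strictly semistable points are the permutations of $(1,1,1,-1,-1,-1)$. The divisors $a_i=a_j$ are the fifteen planes obtained by permutation from $J_0+J_1=J_2+J_3=J_4+J_5=0$. We may take
$$J_0(a)=\det\begin{pmatrix}1&a_1+a_2&a_1a_2\\1&a_3+a_5&a_3a_5\\1&a_4+a_6&a_4a_6\end{pmatrix}+(a_1-a_2)(a_3-a_5)(a_4-a_6).\tag{4.1}$$

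Let $S=\{J_0=0\}$. This is the Clebsch surface $\Sigma_1=\Sigma_3=0$, where the $\Sigma_i$ are the elementary symmetric functions of $J_1,\dots,J_5$. Its stabilizer $\Gamma\cong\mathfrak S_5$ permutes these coordinates, and
$$S/\Gamma=\operatorname{Proj}k[\Sigma_2,\Sigma_4,\Sigma_5].$$
Since $S$ lies in the stable locus, it carries a $\Gamma$-equivariant $\mathbb P^1$-bundle with six sections $B_1,\dots,B_6$. Put $B=\sum B_i$.

The divisor $L=\{\Sigma_5=0\}$ consists of the fifteen lines $\{a_i=a_j\}$. The ten permutations $Q$ of $(1,-1,0,0,0)$ are the *Eckardt points*. Three of the lines pass through each $Q$, and each line contains two Eckardt points. At $Q$ the six points coincide in three pairs. By (4.1), the partitions $(12)(34)(56)$ and $(12)(36)(45)$ both occur.

A *flag* is an Eckardt point together with one of its three pairs. The group $\Gamma$ is transitive on the Eckardt points, and the stabilizer of $Q$ induces all permutations of its pairs.

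Let $\widetilde S$ be the blow-up of the Eckardt points, with exceptional divisor $E=\sum E_Q$. Let $\widetilde L$ be the strict transform of $L$ and $h$ the hyperplane class. Put $A=2h-E$. Then $A\cdot E_Q=1$, and $A$ has degree zero on every component of $\widetilde L$.

The form $\Sigma_4$ gives a member of $|2A|$ which contains no component of $\widetilde L$, and is therefore disjoint from $\widetilde L$. Moreover, $3A\sim\widetilde L+h$. It follows that $|6A|$ is free and contracts exactly $\widetilde L$. Let $\widetilde S\to\overline S$ be this contraction, with $\overline S$ normal, and let $\overline A$ be the ample class pulling back to $6A$. These surfaces occur in Hirzebruch's work [7]; their modular interpretation is not needed here.

Let $\pi:\mathcal R\to\widetilde S$ be the pull-back of the $\mathbb P^1$-bundle. Consider a non-constant map from a smooth complete curve $Y$ to $\widetilde S\setminus\widetilde L$, and put $\nu=\deg E|_Y$. On the ruled surface $\mathcal R|_Y$, let $H$ be the numerical class with $H\cdot F=1$ and $H^2=0$. We have $\sum_{j\ne i}B_i\cdot B_j=\nu$ for every $i$. Hence
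$$B_i\equiv H+\frac\nu{10}F.\tag{4.2}$$
Taking $Y\in|6A|$, we find $B^2\cdot\pi^*A=72$.

Near an Eckardt point $Q$, choose a fiber coordinate $\xi$ in which all the $a_i$ are finite. Extend $\operatorname{ord}=\operatorname{ord}_{E_Q}$ to an algebraic closure of the completion of $k(S)$. For a point $z$ of $\mathbb P^1$ over this field, let $u_Q(z)$ be $\max_i\operatorname{ord}(\xi(z)-a_i)$, truncated to $[0,1]$. A flag $(Q,\{i,j\})$ and a number $u\in[0,1]$ define the valuation
$$v_u\Big(\sum_mc_m(\xi-a_i)^m\Big)=\min_m(\operatorname{ord}c_m+mu).$$
These definitions do not depend on the coordinate. If a rational section $\varphi$ of a line bundle has horizontal divisor $Z$, factorization gives
$$\sum_{\text{flags at }Q}v_u(\varphi)=3v_0(\varphi)+\sum_{z\in Z}\min(u,u_Q(z)).\tag{4.3}$$
Sums over $z\in Z$ are always taken over geometric points of the generic fiber, with multiplicities.

For $0<c\le1$, define
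$$\chi_c(t)=\frac1{3c}\int_0^c\min(u,t)\,du,\qquad\chi=\chi_{9/10}.$$
For a horizontal divisor $Z$ on $\mathcal R$, put
$$\kappa(Z)=\frac{B\cdot Z\cdot\pi^*A}{60}-\frac{\deg Z}{20}-\frac1{10}\sum_Q\sum_{z\in Z}\chi(u_Q(z)),$$
where $\deg Z$ is the degree on fibers. The function $\kappa$ is additive and $\Gamma$-invariant. Also
$$\kappa(B)=\frac65-\frac3{10}-\frac9{10}=0.$$

**Proposition 4.4.** *Every effective horizontal divisor $Z$ on $\mathcal R$ satisfies $\kappa(Z)\ge0$.*

We first reduce this to a statement about polynomials. Let $U$ be the complement of $B$ in the bundle over $S\setminus L$. The divisor $6Z-(\deg Z)B$ is principal on the generic fiber. Multiply the $\Gamma$-conjugates of a function defining it. Since $S/\Gamma$ is a weighted projective plane, every invariant divisor on $S\setminus L$ has a multiple which is the divisor of an invariant function. After taking a power, we can therefore remove the vertical part over $S\setminus L$.

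This gives an invariant regular function $\varphi$ on $U$, whose horizontal divisor $Z_\varphi$ has $\kappa(Z_\varphi)$ equal to a positive multiple of $\kappa(Z)$. The number $v_u(\varphi)$ is the same for all flags. Intersecting $\operatorname{div}\varphi$ with $B\cdot\pi^*A$ gives $B\cdot Z_\varphi\cdot\pi^*A=-60v_0(\varphi)$. Thus, by (4.3),
$$\kappa(Z_\varphi)=-\frac{10}9\int_0^{9/10}v_u(\varphi)\,du.\tag{4.5}$$

Put $b_i=1/(a_i-\xi)$. Regard $b=(b_1,\dots,b_6)$, modulo translation and scaling, as a point of $\mathbb P^4$. This identifies $U$ with $T\setminus\{\Delta=0\}$, where
$$T=\{J_0(b)=0\}\subset\mathbb P^4,\qquad\Delta=\prod_{i<j}(b_i-b_j).$$
By (4.1), the hyperplane section $b_1=b_2$ of $T$, translated so that $b_1=b_2=0$, is the irreducible cubic
$$(b_3+b_5)b_4b_6=(b_4+b_6)b_3b_5.\tag{4.6}$$
By symmetry, all the $b_i-b_j$ are prime in the homogeneous coordinate ring of $T$. Hence we can write $\varphi=\Phi/\Delta^n$, where $\Phi$ is a form of degree $w=15n$ which is $\Gamma$-invariant up to sign and does not vanish identically on (4.6). We may assume $w>0$.

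Fix the flag $\big((12)(34)(56),\{1,2\}\big)$, and put
$$V(u)=v_u\big(\Phi/(b_1-b_3)^w\big).$$
The differences $b_i-b_j$ have the following values of $v_u$: one is $1-2u$, eight are $-u$, two are $1$, and four are $0$. Thus $v_u(\Delta/(b_1-b_3)^{15})=3+5u$. By (4.5), Proposition 4.4 follows from
$$\int_0^{9/10}V(u)\,du\le\frac w{15}\int_0^{9/10}(3+5u)\,du=\frac{63}{200}w.\tag{4.7}$$

## 5. Calculation of vanishing orders

We now prove (4.7). Put $g(u)=1-u-V(u)/w$. The assertion becomes
$$\int_0^{9/10}g(u)\,du\ge\frac9{50}.$$

**Lemma 5.1.** *The function $g$ is convex and piecewise linear, with slopes in $[-4/3,0]$.*

*Proof.* The expression $\prod_i(a_i-\xi)^w\,\Phi(b)$ is a polynomial in $\xi$. Its degree is at most $4w$, because $\Phi$ depends only on the differences $b_i-b_j$. Its value under $v_u$ is $V(u)+uw=w(1-g(u))$.

The right derivative of this function counts the roots with $\operatorname{ord}(\xi-a_1)>u$. By symmetry, the other two flags at the same Eckardt point give the same number. The three sets of roots are disjoint, so this number is at most $4w/3$. □

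By (4.1), $T$ is smooth at $O=(1,1,0,0,0,0)$, with tangent hyperplane $b_3+b_5=b_4+b_6$. Local coordinates at $O$ are
$$s_1=\frac{b_6-b_3}{b_1-b_3},\qquad s_2=\frac{b_4-b_3}{b_1-b_3},\qquad s_3=\frac{b_2-b_1}{b_1-b_3}.$$
Let $W(u)$ be the weighted order of $\Phi/(b_1-b_3)^w$ in these coordinates, for the weights $(u,u,1-u)$.

**Lemma 5.2.** *The weighted order of $\Phi/(b_1-b_3)^w$ is $V(u)$ both for the weights $(u,1+u,1-u)$ and for the weights $(1+u,u,1-u)$. Consequently $g(1)\le0$, and*
$$W\left(\frac{1+2u}3\right)\ge\frac23V(u)\quad(0\le u\le1),\qquad W(u)\ge2uV(0)\quad\left(0\le u\le\tfrac13\right).$$

*Proof.* By continuity, it suffices to prove the first assertion for $0<u<1$. Then $v_u$ is centered at $O$. For this calculation, normalize $a_1=0$, $a_3=\infty$ and $a_6=1$. The functions $\alpha=a_2$ and $\beta=1/a_4$ are local coordinates of $S$ at the Eckardt point. Thus $v_u$ is monomial in $(\xi,\alpha,\beta)$ with weights $(u,1,1)$. We have
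$$\frac{s_1}{s_1-1}=\xi,\qquad\frac{s_2}{s_2-1}=\xi\beta,\qquad\frac{s_3}{1+s_3}=\frac\alpha\xi.$$
So $v_u$ is monomial in $(s_1,s_2,s_3)$ with weights $(u,1+u,1-u)$.

The flag $\big((12)(36)(45),\{1,2\}\big)$ gives the second set of weights in the same way. An element of $\Gamma$ carrying one flag to the other fixes $O$ and multiplies $\Phi/(b_1-b_3)^w$ by a unit. Hence the two orders agree. They are non-negative, which gives $g(1)\le0$.

Adding the two weight vectors gives the first inequality for $W$. At $u=0$ their sum is $(1,1,2)$. The second inequality follows because $(u,u,1-u)\ge u(1,1,2)$ for $u\le1/3$. □

Next we restrict $\Phi$ to the surface (4.6). In the coordinates $y_i=1/b_i$, this surface becomes the plane $y_3+y_5=y_4+y_6$. On this plane,
$$\Psi=(y_3y_4y_5y_6)^w\,\Phi(0,0,1/y_3,\dots,1/y_6)$$
is a non-zero form of degree $3w$. For $\{i,j\}\subset\{3,4,5,6\}$, let $m_{ij}(u)$ be its weighted order at the point $y_i=y_j=0$, where $y_i$ has weight $u$ and $y_i-y_j$ has weight 1. Put
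$$\gamma_1=\frac{m_{34}+m_{56}+m_{36}+m_{45}}{4w},\qquad\gamma_2=\frac{m_{35}+m_{46}}{2w}.$$

**Lemma 5.3.**

1. $\gamma_1(u)\ge u+V(u)/w$ *and* $\gamma_2(u)\ge u+W(u)/w$.
2. $\big(\frac32-\gamma_1(u)\big)/(1-u)$ *is non-decreasing on* $[0,1)$.
3. $\displaystyle\int_0^1(\gamma_1+\gamma_2)\,du\le\frac32$.

*Proof.* (1) Let $0<u<1$. For the valuation defining $m_{ij}(u)$, the function $b_j/b_i-1$ has value $1-u$. The functions $b_l/b_i$ with $l\notin\{i,j\}$ have value at least $u$. Transport the valuation by an element of $\Gamma$ taking $\{i,j\}$ to $\{1,2\}$. The values of $(s_1,s_2,s_3)$ are then at least $(u,u,1-u)$. So $\Phi/b_i^w$ has value at least $W(u)$.

For the four pairs occurring in $\gamma_1$, the pairs $\{1,2\}$ and $\{i,j\}$ belong to a common Eckardt point. We can then also arrange that $\{1,2\}$ goes to $\{3,4\}$. In that case $s_2$ vanishes identically on the transported surface, so the value is at least $V(u)$.

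Finally, $m_{ij}(u)$ is the value of $\Phi/b_i^w$ plus $uw$.

(2) Choose coordinates $(\xi,t_0,t_1)$ on the plane with
$$y_3,y_5=\xi\pm t_0,\qquad y_4,y_6=\xi\pm t_1.$$
Each of the two lines $t_0=\pm t_1$ contains two of the four points occurring in $\gamma_1$. The multiplicities of these lines in $\Psi$ add up to $2w\gamma_1(0)$. Remove both lines from $\Psi$, and restrict the remaining form to each of them. Its orders at the four points add up to $4w\gamma_1'(0)$. Hence
$$4w\gamma_1'(0)\le2\big(3w-2w\gamma_1(0)\big),$$
that is, $\gamma_1(0)+\gamma_1'(0)\le3/2$. Since $\gamma_1$ is concave, $\gamma_1(u)+(1-u)\gamma_1'(u)\le3/2$ for all $u$. This proves (2).

(3) Consider the elliptic curve
$$\eta^2=\zeta(\zeta-t_0^2)(\zeta-t_1^2).$$
For an odd prime $p$, substitute $\zeta=\xi^2$ in its $p$-th division polynomial. We obtain a form of degree $p^2-1$ in $(\xi,t_0,t_1)$, in which $\xi^{p^2-1}$ has a non-zero coefficient. These forms are pairwise coprime, so they are coprime to $\Psi$ for large $p$. The product of $\Psi(\xi,t_0,t_1)$ over the roots $\xi$ is then a non-zero binary form of degree $3w(p^2-1)$.

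We use the following consequence of Tate's uniformization [12, Chapter V]. Suppose that the three roots of the cubic are integral at a place, that $\zeta_1-\zeta_2$ has order $\ell>0$, and that the other differences are units. The Tate parameter then has order $2\ell$. For each $1\le l\le(p-1)/2$, exactly $p$ roots $\zeta$ of the division polynomial satisfy $\operatorname{ord}(\zeta-\zeta_1)=2\ell l/p$.

At $t_0=\pm t_1$ we have $\ell=1$. Thus, at each point $y_i=y_j=0$ occurring in $\gamma_1$, there are $p$ roots $\xi$ with $\operatorname{ord}y_i=2l/p$. At $t_0=0$ and $t_1=0$ we have $\ell=2$. Thus there are $2p$ such roots at each point occurring in $\gamma_2$. At any of these roots, $\Psi$ has order at least $m_{ij}(2l/p)$. Counting zeros of the binary form, we get
$$3w(p^2-1)\ge4wp\sum_{l=1}^{(p-1)/2}(\gamma_1+\gamma_2)(2l/p).$$
Letting $p\to\infty$ proves (3). □

*End of the proof of Proposition 4.4.* By Lemma 5.3(1), $1-\gamma_1\le g$. By Lemma 5.3(2),
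$$\int_0^{1/4}(1-\gamma_1)\le\frac7{24}\left(\frac32-\gamma_1\left(\tfrac14\right)\right)-\frac18\le\frac1{48}+\frac7{24}\,g\left(\tfrac14\right).$$
Lemmas 5.2 and 5.3(1) give
$$1-\gamma_2\left(\frac{1+2u}3\right)\le\frac23g(u)\quad(0\le u\le1),\qquad 1-\gamma_2(u)\le1-3u+2ug(0)\quad\left(0\le u\le\tfrac13\right).$$
Hence
$$\int_0^1(1-\gamma_2)\le\frac16+\frac19g(0)+\frac49\int_0^1g.$$
Substituting these estimates in Lemma 5.3(3), we obtain
$$\Lambda(g):=\frac19g(0)+\frac7{24}g\left(\tfrac14\right)+\frac49\int_0^1g+\int_{1/4}^1g\ \ge\ \frac5{16}.\tag{5.4}$$

Consider the linear functional
$$\Theta(g)=\Lambda(g)-\frac{27}{16}\int_0^{9/10}g.$$
By Lemmas 5.1 and 5.2, $g$ is the sum of the non-positive constant $g(1)$ and a convex combination of the functions $g_t(u)=\frac43(t-u)_+$, $0\le t\le1$. We have $\Theta(1)=\frac{115}{72}-\frac{243}{160}>0$, and
$$\Theta(g_t)=\begin{cases}\dfrac4{27}t-\dfrac{179}{216}t^2&\text{if }0\le t\le\frac14,\\[2ex]
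\dfrac{11}{54}t-\dfrac{35}{216}t^2-\dfrac1{18}+\dfrac98\left(t-\dfrac9{10}\right)_+^2&\text{if }\frac14\le t\le1.\end{cases}$$
The maxima on $[0,\frac14]$ and $[\frac14,\frac9{10}]$ are $\frac{32}{4833}$ and $\frac8{945}$. On $[\frac9{10},1]$ the function is convex, with negative values $-\frac1{288}$ and $-\frac{19}{7200}$ at the ends. Thus $\Theta(g)\le\frac8{945}<\frac7{800}$. By (5.4),
$$\int_0^{9/10}g\ge\frac{16}{27}\left(\frac5{16}-\frac7{800}\right)=\frac9{50}.$$
This is (4.7). □

## 6. Construction of small points

We use Flenner's theorem [6] in the following form. Let $\mathcal V$ be a torsion-free sheaf on a polarized normal projective surface in characteristic zero. Then its Harder–Narasimhan filtration restricts to that of $\mathcal V|_Y$, for a general curve $Y$ in a sufficiently large and divisible multiple of the polarization.

**The fibration.** Fix an integer $M\ge2$, and put $N=3M$ and $e=20M$. Choose a rational function on $S$ of order 1 along every $E_Q$. Let $\rho:S'\to\overline S$ be the normalization in the field generated by its $e$-th root. Over each $E_Q$ there is a single prime divisor $E'_Q$, with ramification index $e$. Outside a finite set, $S'$ is smooth and carries the pull-back $\pi':\mathcal R'\to S'$ of our bundle. We keep the normalization $\operatorname{ord}=\operatorname{ord}_{E'_Q}/e$.

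Let $\mathcal V\subset\pi'_*\mathcal O(NB_1)$ be the subsheaf of sections $\varphi$ satisfying
$$v_u(\varphi)\ge N\chi(u)\qquad\text{for all flags and all }u\in[0,1].\tag{6.1}$$
Extend it to a torsion-free coherent sheaf on $S'$. For $\varphi=\sum c_l(\xi-a_i)^l$, the condition at a flag says that
$$\operatorname{ord}_{E'_Q}(c_l)\ge e\max_u\big(N\chi(u)-lu\big)=9(M-l)^2\qquad(0\le l<M).\tag{6.2}$$

Take a general $Y\in|m\rho^*\overline A|$ to which Flenner's theorem applies. It is smooth and connected, and it avoids the finite set above. It meets $\sum E'_Q$ transversally in $n=60m$ points, which we call *special*. Put $R=\mathcal R'|_Y$. In (4.2) we have $\nu=ne$.

The bundle $\pi'_*\mathcal O(NB_1)|_Y$ has rank $N+1$ and slope $N\nu/10$. Counting the conditions (6.2), we find
$$\frac{\mu(\mathcal V|_Y)}\nu\ge\frac N{10}-\frac{9(M+1)(2M+1)}{40(N+1)}\ge\frac N{20}-1.\tag{6.3}$$

By (4.2), $\mathcal O_R(B-6B_1)$ comes from a line bundle of degree zero on $Y$. So there is a double cover of $R$ branched along $B$. It is a stable curve of genus 2, smooth over the non-special points, with three singularities of type $A_{2e-1}$ over each special point. Let $f:X\to Y$ be its minimal resolution. Its singular fibers have type VII$(2e,2e,2e)$. Thus $f$ is non-isotrivial, and
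$$\delta=6\nu,\qquad\omega^2=\frac65\nu.$$
The class $\omega$ is the pull-back of $K_{R/Y}+\frac12B\equiv H+\frac3{10}\nu F$.

For a special point $y$, define $u_y(z)$ as we defined $u_Q(z)$, using $\operatorname{ord}_y/e$. For $z\in R(\overline K)$, put
$$\mathsf h_c(z)=\frac{h_H(z)}\nu-\frac1n\sum_{y\text{ special}}\chi_c(u_y(z)),$$
where each local term is averaged over the conjugates of $z$.

A point $x\in C(\overline K)$ over $z$ reduces in $G_y$ at distance $eu_y(z)$ from $\{p_y,q_y\}$. There $\phi=\frac23e+8e\chi_1(u_y(z))$. Lemma 2.3 therefore gives
$$\|j(x)\|^2=8\nu\left(\mathsf h_1(z)+\frac1{15}\right).\tag{6.4}$$
Now apply Lemma 2.2 with $D=\omega$ and $\psi=e\chi(\sigma/e)$. Here $\int_G(\psi')^2=\nu/5$ and $h_\omega-\psi=\nu(\mathsf h_{9/10}+\frac3{10})$. We obtain
$$\operatorname{ess}(\mathsf h_{9/10})\ge-\frac1{20}.\tag{6.5}$$

**Lemma 6.6.** *Let $\mathcal F\subset\mathcal V|_Y$ be a non-zero subbundle. Let $Z_0$ be the divisor of common zeros of $\mathcal F_K$ on $R_K$, and let $N_0=\deg Z_0$. Then, for $0<c\le1$,*
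$$\sum_{z\in Z_0}\mathsf h_c(z)+(N-N_0)\operatorname{ess}(\mathsf h_c)\le\frac N{10}-\frac{\mu_{\min}(\mathcal F)}\nu-\frac Nc\int_0^c\chi.$$

*Proof.* For $l\ge1$, choose a line bundle $\mathcal L$ on $Y$ of degree $\lfloor l\mu_{\min}(\mathcal F)\rfloor-2g(Y)$. In characteristic zero, $\mu_{\min}(\operatorname{Sym}^l\mathcal F)=l\mu_{\min}(\mathcal F)$. Hence $\operatorname{Sym}^l\mathcal F\otimes\mathcal L^{-1}$ is globally generated. A general section gives a section of $\mathcal O_R(lNB_1)\otimes\mathcal L^{-1}$ with divisor
$$lZ_0+Z_1+\sum_yd_yF_y,\qquad d_y\ge0.$$
Here $Z_1$ is horizontal of degree $l(N-N_0)$, and it avoids any prescribed finite subset of $R(\overline K)$. Intersecting with $H$, we get
$$\sum_{z\in lZ_0+Z_1}h_H(z)+\sum_yd_y=\frac{lN\nu}{10}-\deg\mathcal L.$$

At a special point $y$, the section satisfies $l$ times the conditions (6.1). Add these conditions over the three flags as in (4.3), and average over $u\in[0,c]$. This gives
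$$\frac{d_y}e+\sum_{z\in lZ_0+Z_1}\chi_c(u_y(z))\ge\frac{lN}c\int_0^c\chi.$$
Consequently,
$$\sum_{z\in lZ_0+Z_1}\mathsf h_c(z)\le\frac{lN}{10}-\frac{\deg\mathcal L}\nu-\frac{lN}c\int_0^c\chi.$$
For any $t<\operatorname{ess}(\mathsf h_c)$, we can arrange that $\mathsf h_c>t$ on $Z_1$. Divide by $l$, let $l\to\infty$, and then let $t$ tend to $\operatorname{ess}(\mathsf h_c)$. □

**Lemma 6.7.** $\mu_{\max}(\mathcal V|_Y)\le N\nu/20$.

*Proof.* Let $\mathcal F'$ be the maximal destabilizing subsheaf of $\mathcal V$ on $S'$. Let $Z'$ be the closure in $\mathcal R'$ of its divisor of common zeros on the generic fiber. Let $Z$ be the horizontal divisor on $\mathcal R$ obtained by pushing $Z'$ forward. These objects do not depend on $Y$.

Since $Y$ is general, $\mathcal F=\mathcal F'|_Y$ is semistable of slope $\mu_{\max}(\mathcal V|_Y)$, and its divisor of common zeros is $Z_0=Z'|_R$. Moreover, the Newton polygons of $Z_0$ at the points of $Y\cap E'_Q$ agree with those of $Z'$ along $E'_Q$.

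We have $\deg Z=eN_0$, and every point of $Z'$ gives $e$ points of $Z$ with the same value of $u_Q$. The projection formula gives $B\cdot Z_0=6m\,(B\cdot Z\cdot\pi^*A)$. Since $H\equiv\frac16B-\frac\nu{10}F$ and $\nu=60me$, Proposition 4.4 yields
$$\sum_{z\in Z_0}\left(\mathsf h_{9/10}(z)+\frac1{20}\right)=\frac{\kappa(Z)}e\ge0.$$
Together with (6.5), this shows that the left side of Lemma 6.6 is at least $-N/20$ when $c=9/10$. Since $\frac{10}9\int_0^{9/10}\chi=\frac1{10}$, the right side is $-\mu(\mathcal F)/\nu$. □

*Proof of Theorem 1.2.* Consider the $N+1$ Harder–Narasimhan slopes of $\mathcal V|_Y$, counted with multiplicity and divided by $\nu$. By Lemma 6.7, they are all at most $N/20$. By (6.3), their average is at least $N/20-1$. So at most $(N+1)/\sqrt N\le2\sqrt N$ of them are less than $N/20-\sqrt N$. The filtration therefore contains a subbundle $\mathcal F$ with
$$\operatorname{rk}\mathcal F\ge N+1-2\sqrt N,\qquad\frac{\mu_{\min}(\mathcal F)}\nu\ge\frac N{20}-\sqrt N.$$
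Its divisor of common zeros satisfies $N-N_0\ge\operatorname{rk}\mathcal F-1\ge N-2\sqrt N$.

Apply Lemma 6.6 with $c=1$, and add $N/15$ to both sides. By (6.4), $\mathsf h_1+\frac1{15}$ is non-negative and has essential minimum $r_C(0)^2/(8\nu)$. Since $\int_0^1\chi=\frac{21}{200}$, we obtain
$$(N-2\sqrt N)\,\frac{r_C(0)^2}{8\nu}\le N\left(\frac1{15}+\frac1{20}-\frac{21}{200}\right)+\sqrt N=\frac{7N}{600}+\sqrt N.$$
Finally, $\delta=6\nu$, so
$$\frac{r_C(0)^2}\delta\le\frac43\cdot\frac{7N/600+\sqrt N}{N-2\sqrt N}.$$
The right side tends to $7/450$ as $N\to\infty$. □
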